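\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{rem}[Theo]{Remark}
\newtheorem{Ex}[Theo]{Example}
\newtheorem{Def}[Theo]{Definition}

\newcommand{\B}{\mathfrak{B}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Rel}{\operatorname{Rel}}

\begin{document}

\sf
\title{SERRE RELATIONS ON HOPF QUIVERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that a single quantum Serre relation forces a connected Nichols
algebra to be noetherian and of integer Gelfand--Kirillov dimension. So does
a central element of positive degree, or a long non-central relation at a
scale of slow growth. The group and the field are arbitrary.
\end{abstract}

\small
\noindent 2020 Mathematics Subject Classification : 16T05 16P90 16P40

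\noindent Keywords : Hopf, quiver, Nichols algebra, pointed, growth,
noetherian.

\normalsize

\section{\sf Introduction}

In this paper we obtain finiteness theorems for the Hopf algebra generated
by the vertices and the arrows of a Hopf quiver. The vertices form a group
$G$, the arrows leaving $1$ span a Yetter--Drinfeld module $V$, and this Hopf
algebra is the bosonization $\B(V)\# kG$ of the Nichols algebra of $V$. Let
$V$ be simple, or more generally connected. We show that $\B(V)$ is
noetherian, with a rational Hilbert series and an integer Gelfand--Kirillov
dimension, as soon as one relation $(\ad V)^n(W)=0$ holds for further arrows
$W$ which interact with $V$. The same conclusion follows from a central
element of positive degree, or from a long defining relation which does not
centralize $V$ and occurs where the growth is slow. These results rest on a
theorem valid for every pointed Hopf algebra: the coefficients of a finite
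dimensional Yetter--Drinfeld module generate a noetherian Gorenstein Hopf
subalgebra of integer GK-dimension.

Hopf quivers were introduced by Cibils and Rosso \cite{ciro}, and the use of
growth to single out quantum groups inside quantum shuffle algebras goes back
to \cite{ro}. Zhuang asked whether the GK-dimension of a Hopf algebra is
always an integer or infinite, and Brown and Gilmartin asked whether affine
Hopf algebras of finite GK-dimension are noetherian, see Questions F and G in
\cite{brgi}. For Nichols algebras of diagonal type in characteristic zero
both answers are positive, by the classification of Angiono and Garc\'\i a
Iglesias \cite{anga}. Andruskiewitsch, Heckenberger and Vendramin \cite{ahv2}
extend the noetherian property to many pointed Hopf algebras of diagonal
type, and prove that noetherian Nichols algebras have finite root systems.
Over non-abelian groups, the classification of Heckenberger and Vendramin
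\cite{hv1,hv2} shows a posteriori that the simple summands of a connected $V$
of rank at least two have finite dimensional Nichols algebras, provided that
all reflections exist and that the Weyl groupoid is finite. Finite
dimensional Nichols algebras of simple modules over solvable groups are
treated in \cite{ahv1}.

The present approach uses no classification, no Weyl groupoid and no
solvability, and a single finite Cartan entry is enough for a simple $V$. The
filtration of the last section adapts the argument by which quantized
coordinate rings are proved noetherian, see \cite[I.8]{brgo}. The inequality
for growth functions in Lemma \ref{ruzsa} is a Hopf version of Ruzsa's
triangle inequality \cite{tao}. The idea of applying it to a truncated
presentation comes from the theory of groups of polynomial growth, see
\cite{brto}. The counting argument of Corollary \ref{gap} is a variant of
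those in \cite{ro,aah}.

We do not obtain the full analogue of Gromov's theorem: whether every Nichols
algebra of finite GK-dimension is noetherian is not settled here. What we
prove is that a connected counterexample has no central element of positive
degree, that adding any interacting arrows makes its growth superpolynomial,
and that its relations centralize $V$ outside a very sparse set of degrees.

For Hopf algebras and Nichols algebras we refer to the books of S. Montgomery
\cite{mo} and of I. Heckenberger and H.-J. Schneider \cite{hs}, and for
growth to the book of G. Krause and T. Lenagan \cite{kl}.

\section{\sf Arrows and relations}

Let $k$ be a field and $G$ be a group. A Yetter--Drinfeld module over $G$ is
a $G$-module $V=\bigoplus_{g\in G}V_g$ such that $g\cdot V_h=V_{ghg^{-1}}$.
The braiding is $c(x\otimes y)=g\cdot y\otimes x$ for $x\in V_g$. Such a
module amounts to a Hopf bimodule over $kG$, hence to a graded Hopf structure
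on the path coalgebra of a Hopf quiver \cite{ciro}. From now on $V$ is finite
dimensional.

A {\em pre-Nichols algebra} of $V$ is a graded quotient
$R=T(V)/I=\bigoplus R(n)$ of the braided Hopf algebra $T(V)$, with $R(1)=V$.
Its bosonization $H=R\# kG=\bigoplus H(n)$ is a pointed Hopf algebra, where
$$ gxg^{-1}=g\cdot x \quad\mbox{and}\quad
\Delta x=x\otimes 1+h\otimes x \qquad (g\in G,\ x\in V_h). $$
If $\pi:H\to kG$ is the projection, then $R$ consists of the elements $u$
such that $(1\otimes\pi)\Delta u=u\otimes 1$. The Nichols algebra $\B(V)$ is
the pre-Nichols algebra for which $H$ is the subalgebra of the path coalgebra
generated by vertices and arrows. In this case the component
$H(n)\to H(1)\otimes H(n-1)$ of $\Delta$ is injective for $n\geq 1$, since
this is so for paths.

\begin{Def}
The {\em growth function} of $R$ is $\gamma(n)=\sum_{i\leq n}\dim R(i)$. Its
module of {\em relations of degree $m$} is
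$$\Rel(m)=I(m)/\bigl(V\,I(m-1)+I(m-1)\,V\bigr).$$
\end{Def}

\begin{Def}
A Yetter--Drinfeld module $W$ {\em centralizes} $V$ if $c_{W,V}\,c_{V,W}$ is
the identity. The module $V$ is {\em connected} if it is non zero and
semisimple, and is not the direct sum of two non zero submodules which
centralize each other.
\end{Def}

A simple module is connected. For $x\in V_g$ and $w\in W_h$ we have
\begin{equation}\label{square}
c^2(x\otimes w)=(ghg^{-1})\cdot x\otimes g\cdot w .
\end{equation}
As in any braided tensor category, the finite dimensional modules which
centralize a given one are stable under tensor products, duals and
subquotients.

Let now $H$ be any Hopf algebra with bijective antipode, for instance a
pointed one. A Yetter--Drinfeld module over $H$ is a left module and left
comodule $M$, with coaction $\delta m=m_{(-1)}\otimes m_{(0)}$, such that
\begin{equation}\label{yd}
(h_{(1)}m)_{(-1)}h_{(2)}\otimes (h_{(1)}m)_{(0)}
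=h_{(1)}m_{(-1)}\otimes h_{(2)}m_{(0)}.
\end{equation}
Each of the following identities is equivalent to (\ref{yd}):
\begin{eqnarray}
\delta(hm)&=&h_{(1)}m_{(-1)}S(h_{(3)})\otimes h_{(2)}m_{(0)},\label{yd2}\\
m_{(-1)}\otimes hm_{(0)}&=&
S(h_{(1)})(h_{(2)}m)_{(-1)}h_{(3)}\otimes (h_{(2)}m)_{(0)}.\label{yd3}
\end{eqnarray}
By (\ref{yd2}) the submodule generated by a subcomodule is a
Yetter--Drinfeld submodule, and by (\ref{yd3}) so is the subcomodule
generated by a submodule. The basic example is $H$ itself, with coaction
$\Delta$ and adjoint action $\ad h(u)=h_{(1)}uS(h_{(2)})$.

\begin{Def}
Let $(m_i)$ be a basis of a finite dimensional Yetter--Drinfeld module $M$
over $H$. The {\em coefficients} of $M$ are the elements $t_{ij}$ given by
$\delta m_i=\sum_j t_{ij}\otimes m_j$. We denote by $H_M$ the subalgebra
generated by the coefficients of $M$ and of its dual $M^*$.
\end{Def}

Note that $\Delta t_{ij}=\sum_p t_{ip}\otimes t_{pj}$. In case $H=R\# kG$, we
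say that $M$ is {\em graded} if it has a $\mathbb Z$-grading for which action
and coaction are homogeneous. Then $M$ is also a Yetter--Drinfeld module over
$G$, with coaction $(\pi\otimes 1)\delta$, and it makes sense to ask whether
$M$ centralizes $V$.

\section{\sf Serre relations}

\begin{Theo}\label{main}
Let $V$ be a connected Yetter--Drinfeld module over $G$, let $H=\B(V)\# kG$
and let $\gamma$ be the growth function of $\B(V)$. Assume that one of the
following holds.
\begin{enumerate}
\item There is a finite dimensional Yetter--Drinfeld module $W$ over $G$,
which does not centralize $V$, such that $(\ad V)^n(W)=0$ in $\B(V\oplus W)$
for some $n$.
\item $H$ has a finite dimensional graded Yetter--Drinfeld module which does
not centralize $V$.
\item $H$ has a non zero homogeneous element $z$ of positive degree such that
$\ad H(z)$ is finite dimensional, for instance a central one.
\item For some $m\geq 10$ the module $\Rel(m)$ does not centralize $V$, and
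$$\left(\frac{\gamma(3r)}{\gamma(r)}\right)^4<\frac m3
\qquad\mbox{where } r=\left\lfloor\frac{m-1}{3}\right\rfloor .$$
\end{enumerate}
Then $\B(V)$ is left and right noetherian and finitely presented. Its Hilbert
series is $P(t)/\prod_i(1-t^{d_i})$ for a polynomial $P$ and finitely many
positive integers $d_i$, and its GK-dimension is an integer. Moreover
$\B(V)\# kG_0$ is Gorenstein for some finitely generated subgroup $G_0$
containing the support of $V$.
\end{Theo}

The proof relies on the structure of $H_M$ given in the next section, and on
two lemmas. The first one shows that $H_M$ contains all of $V$ when it
contains a little of it.

Let $R$ be a pre-Nichols algebra of $V$ and $M$ be a finite dimensional
graded Yetter--Drinfeld module over $R\# kG$. Choose a basis $(m_i)$ which is
homogeneous for the grading and for $G$, and let $g_i\in G$ be the degree of
$m_i$. Then $\pi(t_{ij})=\delta_{ij}g_i$, hence $t_{ij}g_j^{-1}$ lies in $R$
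and has $G$-degree $g_ig_j^{-1}$. We denote by $V(M)$ the span of the
elements $t_{ij}g_j^{-1}$ which belong to $R(1)=V$.

\begin{Lem}\label{all}
Let $V$ be connected. Then $V(M)=0$ or $V(M)=V$. In the first case $M$
centralizes $V$.
\end{Lem}

\noindent\textbf{Proof} : Keeping the terms of degree one in
$m_i\mapsto\sum_j t_{ij}g_j^{-1}\otimes m_j$ gives a map $M\to V\otimes M$.
It preserves the $G$-degree, and it is $G$-linear by (\ref{yd2}). Hence
$V(M)$ is the image of a morphism $M\otimes M^*\to V$ of Yetter--Drinfeld
modules over $G$. Write $V=V(M)\oplus V'$ for a submodule $V'$.

Let $x\in V'_g$ and $u\in M_h$. Since $S(x)=-g^{-1}x$, formula (\ref{yd2})
reads
$$\delta(xu)=xu_{(-1)}\otimes u_{(0)}+gu_{(-1)}\otimes xu_{(0)}
-gu_{(-1)}g^{-1}x\otimes gu_{(0)}.$$
Consider the component in $H(1)\otimes M$. The left hand side and the middle
term contribute elements of $V(M)kG\otimes M$. The two other terms contribute
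$$xh\otimes u-(h'\cdot x)h'\otimes gu,\qquad h'=ghg^{-1},$$
which lies in $V'kG\otimes M$ and therefore vanishes. By (\ref{square}) this
means that $M$ centralizes $V'$. Then $M\otimes M^*$ and its quotient $V(M)$
centralize $V'$. Since $V$ is connected, $V(M)$ or $V'$ is zero.
\hfill$\Box$

\begin{Lem}\label{ruzsa}
The growth function of any pre-Nichols algebra $R$ satisfies
$$\gamma(a)\,\gamma(b+c)\leq\gamma(a+b)\,\gamma(a+c)
\qquad\mbox{for all integers } a,b,c\geq 0 .$$
\end{Lem}

\noindent\textbf{Proof} : We write $x^{(1)}\otimes x^{(2)}$ for the braided
coproduct of $R$, and $S$ for its antipode. Let
$\Phi(u\otimes v)=uv^{(1)}\otimes v^{(2)}$. Let $x,y,z\in R$ have degrees at
most $a,b,c$ respectively, and let $x$ have $G$-degree $g$. The element
$$\xi(x,y,z)=yS(x^{(1)})\otimes x^{(2)}z$$
belongs to a space of dimension $\gamma(a+b)\gamma(a+c)$. The braided
multiplicativity of the coproduct and the identity
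$S(x^{(1)})x^{(2)}\otimes x^{(3)}=1\otimes x$ give
$$\Phi\,\xi(x,y,z)=y\,(g\cdot z^{(1)})\otimes xz^{(2)}.$$

Let $x$ run over a basis of $\bigoplus_{i\leq a}R(i)$ which is homogeneous
for the degree and for $G$. As $R$ is generated in degree one, the space
$\bigoplus_{i\leq b+c}R(i)$ has a basis of products $yz$, with $y$ and $z$
homogeneous of degrees at most $b$ and $c$. For these choices
$\Phi\,\xi(x,y,g^{-1}\cdot z)$ is $yz\otimes x$ plus terms whose first factor
has smaller degree than $yz$. These $\gamma(a)\gamma(b+c)$ elements are
linearly independent, hence so are the $\xi(x,y,g^{-1}\cdot z)$.
\hfill$\Box$

\medskip

\noindent\textbf{Proof of the Theorem} : In each case we will find a
pre-Nichols algebra $R$ of $V$ and a finite dimensional graded
Yetter--Drinfeld module $M$ over $R\# kG$ with $V(M)\neq 0$. We first show
that this suffices.

By Lemma \ref{all} we have $V(M)=V$. By Theorem \ref{coef} the algebra
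$A=(R\# kG)_M$ is a Hopf subalgebra, whose group-likes form a finitely
generated group $G_0$. It is graded and contains the $t_{ij}g_j^{-1}$, hence
it contains $R$, and $A=R\# kG_0$. Theorem \ref{coef} shows that the quotient
$\bar A=\B(V)\# kG_0$ is noetherian and Gorenstein. If $J$ is a left ideal of
$\B(V)$, then $\bar AJ=\bigoplus_{g\in G_0}gJ$ meets $\B(V)$ in $J$. The same
holds on the right, so $\B(V)$ is noetherian. A connected graded noetherian
algebra is finitely presented. As a graded vector space $\B(V)$ is the cyclic
$A$-module $\bar A\otimes_{kG_0}k$, so its Hilbert series has the stated form
by the last part of Theorem \ref{coef}. The GK-dimension is then the order of
the pole at $t=1$.

In case 2 we take $R=\B(V)$, and $V(M)\neq 0$ by Lemma \ref{all}.

In case 1, let $H'=\B(V\oplus W)\# kG$. It contains $H$, and there is a Hopf
algebra projection $p:H'\to H$ which kills $W$. With the adjoint action and
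the coaction $(p\otimes 1)\Delta$, the space $H'$ is a graded
Yetter--Drinfeld module over $H$, and $W$ is a subcomodule. The submodule
$M=\sum_j(\ad V)^j(W)$ which it generates is finite dimensional. It contains
$W$, so it does not centralize $V$, and we are in case 2.

In case 3, let $M\subset H$ be the subcomodule generated by $\ad H(z)$. It is
a finite dimensional graded Yetter--Drinfeld submodule. The component of
$\Delta z$ in $H(1)\otimes M$ is not zero, hence $V(M)\neq 0$.

In case 4, write $\B(V)=T(V)/I$ and let $R$ be the quotient of $T(V)$ by the
ideal generated by the $I(j)$ with $j<m$. This is a pre-Nichols algebra. Let
$\tilde\gamma$ be its growth function, $\tilde H=R\# kG$, and
$p:\tilde H\to H$ be the projection, which is bijective in degrees less than
$m$. The kernel $W$ of $R(m)\to\B(V)(m)$ is isomorphic to $\Rel(m)$, and it
consists of primitive elements of $R$. Let
$$N=\ad\tilde H(W)=\bigoplus_{j\geq 0}N_j,\qquad
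N_j=(\ad V)^j(W)\subset R(m+j).$$
Since $k\oplus W$ is a left coideal, $M=k\oplus N$ is a graded
Yetter--Drinfeld submodule of $\tilde H$. It contains $W$, so it does not
centralize $V$. It remains to prove that $N$ is finite dimensional. Suppose
that it is not. Then no $N_j$ is zero.

The equality $(1\otimes p)\Delta u=u\otimes 1$ holds on $W$ and is preserved
by the adjoint action, so it holds on $N$. Let $u\in N$, and let $b\in R(i)$
have $G$-degree $g$, with $i\leq r$. Then $(1\otimes p)\Delta(ub)$ is
$ug\otimes p(b)$ plus terms whose second factor has degree less than $i$.
Hence the multiplication is injective on
$N\otimes\bigoplus_{i\leq r}R(i)$. Restricting it to $N_0+\cdots+N_r$ gives
$$\tilde\gamma(m+2r)\geq (r+1)\,\gamma(r).$$

On the other hand let $K=\gamma(3r)/\gamma(r)$. As $3r<m$ we also have
$K=\tilde\gamma(3r)/\tilde\gamma(r)$. Lemma \ref{ruzsa} for $R$, with $a=r$,
$b=(j-1)r$ and $c=2r$, gives $\tilde\gamma((j+1)r)\leq K\tilde\gamma(jr)$.
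Therefore
$$\tilde\gamma(6r)\leq K^3\,\tilde\gamma(3r)=K^4\,\gamma(r).$$
Since $m\geq 10$ we have $r\geq 3$ and $m\leq 3r+3\leq 4r$, so $m+2r\leq 6r$.
We obtain $K^4\geq r+1\geq m/3$, contrary to the hypothesis.
\hfill$\Box$

\begin{Ex}\sf
Let $V=kx$ and $W=kw$ be one-dimensional, with
$c(x\otimes x)=q\,x\otimes x$ for $q$ not a root of unity, and with $c^2$
acting on $V\otimes W$ by $q^{-n}$ for some $n\geq 1$. Then
$(\ad x)^{n+1}(w)=0$ and $\B(V)=k[x]$. So one cannot conclude in the Theorem
that $\B(V)$ is finite dimensional.
\end{Ex}

\begin{rem}\sf
For simple modules $V$ and $W$, case 1 says that the Cartan entry of $V$ with
respect to $W$ is finite and not zero. Thus the reflection at a non isolated
vertex can only be defined when the Nichols algebra of this vertex is
noetherian and of finite GK-dimension.
\end{rem}

\begin{Ex}\sf
Let $k$ be algebraically closed of characteristic zero. It is proved in
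\cite{ahv2} that a noetherian Nichols algebra of a semisimple module has a
finite root system. Hence if $V$ is connected and its root system is
infinite, the centre of $\B(V)\# kG$ is contained in $kG$, and every finite
dimensional graded Yetter--Drinfeld module over $\B(V)\# kG$ centralizes $V$.
This applies to all connected affine and indefinite Cartan types, including
at roots of unity.
\end{Ex}

Next we show how a bound on the growth produces the hypotheses of the
Theorem.

\begin{Cor}\label{gap}
Let $V$ be connected and let $W$ be a finite dimensional Yetter--Drinfeld
module which does not centralize $V$. Either the conclusions of Theorem
\ref{main} hold for $\B(V)$, or the growth function $\gamma'$ of
$\B(V\oplus W)$ satisfies $\gamma'(n(n+1)/2)\geq 2^n$ for all $n$.

In particular, if $U$ is connected and $\B(U)$ has finite GK-dimension, these
conclusions hold for every proper connected submodule $V$ of $U$.
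\end{Cor}

\noindent\textbf{Proof} : By case 1 we may assume that no
$N_j=(\ad V)^j(W)$ is zero. Choose $0\neq u_j\in N_j$ of $G$-degree $g_j$.
The algebra $H'=\B(V\oplus W)\# kG$ is bigraded by the degrees in $V$ and in
$W$. Formula (\ref{yd2}) for the adjoint action gives
$$\Delta u_j\in u_j\otimes 1+g_j\otimes u_j+H\otimes(N_0+\cdots+N_{j-1}).$$
Consequently the subalgebra $K_j$ generated by $N_0,\ldots,N_{j-1}$ is a
bigraded left coideal. Its part of degree zero in $W$ is $k$, and its part of
bidegree $(j,1)$ is zero.

Let $f$ be a linear form on $H'$ which vanishes outside bidegree $(j,1)$ and
has $f(u_j)=1$. Put $\partial=(1\otimes f)\Delta$. For $a\in K_j$ we get
$\partial a=0$ and $\partial(au_j)=ag_j$. Hence $a+a'u_j=0$ with
$a,a'\in K_j$ implies $a=a'=0$. By induction the $2^n$ products
$u_0^{e_0}\cdots u_{n-1}^{e_{n-1}}$ with $e_j\in\{0,1\}$ are linearly
independent. Their degrees are at most $n(n+1)/2$.

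For the last assertion take for $W$ a complement of $V$ in $U$.
\hfill$\Box$

\begin{Cor}\label{scales}
Let $V$ be connected and suppose that $\B(V)$ is not noetherian. Let $\Sigma$
be the set of integers $j\geq 3$ such that $\Rel(m)$ does not centralize $V$
for some $m$ with $3^j\leq m<3^{j+1}$. Then for every $J$
$$\sum_{j\in\Sigma,\ j\leq J}(j-1)\ \leq\ 12\,\log_3\gamma(3^{J+1}).$$
If $\B(V)$ has finite GK-dimension, then $\Sigma$ has $O(\log J)$ elements up
to $J$. If $\gamma(3n)/\gamma(n)$ is bounded, then $\Sigma$ is finite.
\end{Cor}

\noindent\textbf{Proof} : Let $j\in\Sigma$, with $m$ and $r$ as above. Then
$3^{j-2}\leq r$ and $3r<3^{j+1}$. Since case 4 fails,
$$\frac{\gamma(3^{j+1})}{\gamma(3^{j-2})}\geq\frac{\gamma(3r)}{\gamma(r)}
\geq 3^{(j-1)/4}.$$
This proves the last assertion. Now multiply these inequalities for
$j\leq J$. Each quotient $\gamma(3^{i+1})/\gamma(3^i)$ is used at most three
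times, which gives the formula. If the GK-dimension is finite, its right hand
side is $O(J)$. Then $\Sigma$ has a bounded number of elements between $J/2$
and $J$, hence $O(\log J)$ elements up to $J$.
\hfill$\Box$

\medskip

A relation which only involves part of a conjugacy class never centralizes
$V$. This has the following consequence, where $G$ need not be solvable.

\begin{Cor}
Let $V$ be simple, supported on a conjugacy class $X$ which generates $G$,
and suppose that $\gamma(3n)/\gamma(n)$ is bounded. Let $Y$ be a proper
subrack of $X$, that is a proper subset stable under conjugation by its own
elements. Then the Nichols algebra of $V_Y=\bigoplus_{g\in Y}V_g$ is finitely
presented.
\end{Cor}

\noindent\textbf{Proof} : We have $T(V)=\bigoplus_Z T_Z$, where $T_Z$ is
spanned by the tensors of homogeneous elements whose degrees generate the
subrack $Z$. The braiding preserves each $T_Z$. Hence $I$ and $VI+IV$ are
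homogeneous for this decomposition, $\Rel(m)=\bigoplus_Z\Rel_Z(m)$, and the
relations of $\B(V_Y)$ are the $\Rel_Z(m)$ with $Z\subset Y$.

For large $m$ the module $\Rel(m)$ centralizes $V$. Indeed it is zero if
$\B(V)$ is noetherian, and otherwise Corollary \ref{scales} applies. For such
an $m$ let $0\neq w\in\Rel_Z(m)$ be $G$-homogeneous. By (\ref{square}),
$g\cdot w$ is a multiple of $w$ for each $g\in X$. Hence $Z$ is stable under
conjugation by $G$, and $Z=X$.
\hfill$\Box$

\section{\sf Coefficients}

It remains to describe the algebra $H_M$ used in the preceding section. Here
$H$ is an arbitrary pointed Hopf algebra.

An element $u$ of an algebra $C$ is {\em normal} if $uC=Cu$. A sequence
$u_1,\ldots,u_N$ is {\em normalizing} if each $u_i$ is normal modulo the
ideal generated by the previous ones. We use two known results.

\begin{itemize}
\item If $C$ is a connected graded algebra and $u$ is a homogeneous normal
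element of positive degree such that $C/uC$ is noetherian, then $C$ is
noetherian \cite[Lemma 8.2]{atv}.
\item Let a Hopf algebra have an algebra filtration whose associated graded
algebra is connected, noetherian, and has {\em enough normal elements}. This
means that each graded prime quotient other than $k$ has a non zero
homogeneous normal element of positive degree. Then the Hopf algebra is
Gorenstein, that is of finite injective dimension \cite{lwz}.
\end{itemize}

\begin{Theo}\label{coef}
Let $M$ be a finite dimensional Yetter--Drinfeld module over a pointed Hopf
algebra $H$, and let $A=H_M$.
\begin{enumerate}
\item $A$ is a Hopf subalgebra, and its group of group-likes is finitely
generated.
\item $A$ has an algebra filtration such that $\gr A$ is connected, and is
generated as an algebra by a finite normalizing sequence of homogeneous
elements of positive degree.
\item $A$ and its quotient Hopf algebras are left and right noetherian,
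Gorenstein, and of integer GK-dimension.
\item Let $H=R\# kG$ and let $M$ be graded. The Hilbert series of a cyclic
graded $A$-module with finite dimensional components, generated in degree
zero, is $P(t)/\prod_i(1-t^{d_i})$ for a polynomial $P$ and positive integers
$d_i$.
\end{enumerate}
\end{Theo}

\noindent\textbf{Proof} : We replace $M$ by $M\oplus M^*$, so that $A$ is
generated by the coefficients of $M$. Let $(H_n)$ be the coradical
filtration, with $H_n=0$ for $n<0$. It is an algebra and coalgebra filtration
and is stable under $S$. Put
$$M_a=\{m\in M\ \vert\ \delta m\in H_a\otimes M\}.$$
Coassociativity and (\ref{yd2}) give respectively
$$\delta M_a\subset\sum_s H_s\otimes M_{a-s}
\qquad\mbox{and}\qquad H_sM_a\subset M_{a+s}.$$
In particular $M_a/M_{a-1}$ is graded by the group-likes of $H$. Choose a
basis $(m_i)$ and integers $a_i$ such that the $m_i$ with $a_i\leq a$ form a
basis of $M_a$, and such that the class of $m_i$ in $M_{a_i}/M_{a_i-1}$ has a
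degree $g_i$. Then
$$t_{ij}\in H_{a_i-a_j},\qquad\mbox{and}\qquad
t_{ij}=\delta_{ij}\,g_i\ \mbox{ if } a_i=a_j .$$

The algebra $A$ is a pointed sub-bialgebra, and its group-likes are the
products of the $g_i$. They form a group, since the composition factors of
$M^*$ provide the inverses. Hence $A$ is a Hopf algebra \cite{ta}, which
proves 1.

We call $a_i-a_j$ the {\em order} of the pair $(i,j)$, and we only consider
orders $\geq 0$. Let $D$ be the largest order, and put $w(d)=1+4Dd-d^2$. This
function is positive and strictly increasing on $\{0,\ldots,2D\}$, and
\begin{equation}\label{concave}
w(d-s)+w(e+s)<w(d)+w(e)\qquad\mbox{for } 0<s\leq d\leq e\leq D .
\end{equation}
We give the weight $w(a_i-a_j)$ to the generator $t_{ij}$, and we let $F_nA$
be the span of the products of total weight at most $n$. This is an algebra
filtration with finite dimensional terms and $F_0A=k$. Let $\tau_{ij}$ be the
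class of $t_{ij}$ in degree $w(a_i-a_j)$ of $\gr A$, and let $E_d$ be the
span of the $\tau_{ij}$ of order $d$. The spaces $E_d$ generate $\gr A$.

For $h\in H$ write $hm_l=\sum_u h^u_l\,m_u$. Apply (\ref{yd}) to $h=t_{ij}$
and $m=m_n$, and take the coefficient of $m_v$. This gives
\begin{equation}\label{rtt}
\sum_{p,u}(t_{ip})^u_n\ t_{uv}\,t_{pj}
=\sum_{p,l}(t_{pj})^v_l\ t_{ip}\,t_{nl}.
\end{equation}
Let $d$ and $e$ be the orders of $(i,j)$ and $(n,v)$, and suppose $d\leq e$.

In a non zero term on the left, $s=a_i-a_p$ lies between $0$ and $d$, and
$a_u\leq a_n+s$. The two factors have orders at most $e+s$ and equal to
$d-s$. By (\ref{concave}) the weight of the term is less than $w(d)+w(e)$,
unless $s=0$ and $a_u=a_n$. In that case $p=i$.

In a non zero term on the right, $s=a_p-a_j$ lies between $0$ and $d$, and
$a_v\leq a_l+s$. The two factors have orders equal to $d-s$ and at most
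$e+s$. The weight is again less than $w(d)+w(e)$, unless $s=0$ and $a_l=a_v$.
In that case $p=j$.

So in $\gr A$ the relation (\ref{rtt}) becomes
$$\Bigl(\sum_{u:\ a_u=a_n}(g_i)^u_n\,\tau_{uv}\Bigr)\,\tau_{ij}
=\tau_{ij}\,\Bigl(\sum_{l:\ a_l=a_v}(g_j)^v_l\,\tau_{nl}\Bigr).$$
The group-likes $g_i$ and $g_j$ act bijectively on each $M_a/M_{a-1}$. Hence
each of the two brackets spans $E_e$ when $(n,v)$ runs over the pairs of
order $e$. We have proved that
$$E_e\,\tau_{ij}=\tau_{ij}\,E_e\qquad\mbox{for all } e\geq a_i-a_j .$$
Listed by increasing order, the $\tau_{ij}$ therefore form a normalizing
sequence. This proves 2.

Property 2 passes to quotients, so it is enough to deduce 3 from it for $A$.
The algebra $C=\gr A$ is noetherian by induction on the length of the
sequence. In a graded prime quotient other than $k$, the first term of the
sequence which does not vanish is normal. Hence $A$ is noetherian and
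Gorenstein. Next let $u\in C$ be normal and homogeneous of degree $d>0$, and
let $L$ be a finitely generated graded $C$-module. Then $uL$ and
$L'=\{x\in L\ \vert\ ux=0\}$ are submodules, and the Hilbert series satisfy
$$(1-x^d)\,h_L(x)=h_{L/uL}(x)-x^d\,h_{L'}(x).$$
Both $L/uL$ and $L'$ are finitely generated $C/uC$-modules. By induction,
$h_L$ becomes a Laurent polynomial after multiplication by
$\prod(1-x^{w(a_i-a_j)})$. For $L=C$ this shows that the GK-dimension of $C$
is an integer, and it equals that of $A$ by \cite[Proposition 6.6]{kl}. This
proves 3.

In the graded case the $M_a$ are graded subspaces, and we choose the $m_i$
homogeneous. Each non zero $t_{ij}$ is then homogeneous of some degree
$n_{ij}\geq 0$, and $C$ is bigraded. Filter the given cyclic module by
applying the $F_nA$ to its generator, and let $f(x,t)$ be the Hilbert series
of the associated bigraded $C$-module. The coefficient of each power of $t$
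in $f$ is a polynomial in $x$, and $f(1,t)$ is the series we want. The
induction above, applied to the bigrading, shows that
$$f(x,t)\,\prod\bigl(1-x^{w(a_i-a_j)}\,t^{n_{ij}}\bigr)$$
is a polynomial. The factors with $n_{ij}=0$ are non zero elements of
$\mathbb Z[x]$. Removing them leaves a series of bounded degree in $t$, hence
a polynomial. We obtain 4 by setting $x=1$.
\hfill$\Box$

\medskip

A finitely generated group whose conjugacy classes are finite is virtually
abelian. Theorem \ref{coef} provides a counterpart of this classical fact for
all pointed Hopf algebras.

\begin{Theo}
Let $H$ be a pointed Hopf algebra over any field. Finitely many elements
$z_1,\ldots,z_n$ such that each $\ad H(z_i)$ is finite dimensional are always
contained in a noetherian Gorenstein Hopf subalgebra of integer GK-dimension.
\end{Theo}

\noindent\textbf{Proof} : The left coideal $M$ generated by
$\sum_i\ad H(z_i)$ is a finite dimensional Yetter--Drinfeld submodule of $H$.
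Each $m\in M$ equals $(1\otimes\varepsilon)\Delta m$, so it is a linear
combination of coefficients. Hence $M\subset H_M$.
\hfill$\Box$

\begin{Ex}\sf
Let $H=kG$ and let $M$ be spanned by a finite conjugacy class. Then $H_M$ is
the algebra of the subgroup generated by this class. Let $H=U(\mathfrak g)$
and $M=k\oplus\mathfrak a$, where $\mathfrak a$ is a finite dimensional ideal
of $\mathfrak g$. Then $H_M=U(\mathfrak a)$. Finally, for the crown or the
line generated by one arrow $x$, with $w$ as in the first example of the
preceding section, the module $M$ is spanned by the $(\ad x)^j(w)$. The
algebra $H_M$ is then generated by $x$ and by the degrees of $x$ and $w$ with
their inverses.
\end{Ex}

\begin{thebibliography}{99}

\footnotesize

\bibitem{aah}
Andruskiewitsch, N.; Angiono, I.; Heckenberger, I. On finite GK-dimensional
Nichols algebras over abelian groups. Mem. Amer. Math. Soc. 271 (2021).

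\bibitem{ahv1}
Andruskiewitsch, N.; Heckenberger, I.; Vendramin, L. Pointed Hopf algebras of
odd dimension and Nichols algebras over solvable groups. arXiv:2411.02304.

\bibitem{ahv2}
Andruskiewitsch, N.; Heckenberger, I.; Vendramin, L. On Noetherian pointed
Hopf algebras. arXiv:2608.15856.

\bibitem{anga}
Angiono, I.; Garc\'\i a Iglesias, A. Finite GK-dimensional Nichols algebras
of diagonal type and finite root systems. arXiv:2212.08169.

\bibitem{atv}
Artin, M.; Tate, J.; Van den Bergh, M. Some algebras associated to
automorphisms of elliptic curves. The Grothendieck Festschrift I, 33--85,
Birkh\"auser, 1990.

\bibitem{brto}
Breuillard, E.; Tointon, M. Nilprogressions and groups with moderate growth.
Adv. Math. 289 (2016), 1008--1055.

\bibitem{brgi}
Brown, K. A.; Gilmartin, P. Hopf algebras under finiteness conditions.
arXiv:1405.4105.

\bibitem{brgo}
Brown, K. A.; Goodearl, K. R. Lectures on algebraic quantum groups.
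Birkh\"auser, 2002.

\bibitem{ciro}
Cibils, C.; Rosso, M. Hopf quivers. J. Algebra 254 (2002), 241--251.

\bibitem{hs}
Heckenberger, I.; Schneider, H.-J. Hopf algebras and root systems.
Mathematical Surveys and Monographs 247, Amer. Math. Soc., 2020.

\bibitem{hv1}
Heckenberger, I.; Vendramin, L. The classification of Nichols algebras over
groups with finite root system of rank two. J. Eur. Math. Soc. 19 (2017),
1977--2017.

\bibitem{hv2}
Heckenberger, I.; Vendramin, L. The classification of Nichols algebras of
semisimple Yetter--Drinfeld modules over non-abelian groups. J. Eur. Math.
Soc. 19 (2017), 299--356.

\bibitem{kl}
Krause, G. R.; Lenagan, T. H. Growth of algebras and Gelfand--Kirillov
dimension. Graduate Studies in Mathematics 22, Amer. Math. Soc., 2000.

\bibitem{lwz}
Lu, D.-M.; Wu, Q.-S.; Zhang, J. J. Hopf algebras with rigid dualizing
complexes. Israel J. Math. 169 (2009), 89--108.

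\bibitem{mo}
Montgomery, S. Hopf algebras and their actions on rings. CBMS Regional
Conference Series in Mathematics 82, Amer. Math. Soc., 1993.

\bibitem{ro}
Rosso, M. Quantum groups and quantum shuffles. Invent. Math. 133 (1998),
399--416.

\bibitem{ta}
Takeuchi, M. Free Hopf algebras generated by coalgebras. J. Math. Soc. Japan
23 (1971), 561--582.

\bibitem{tao}
Tao, T. Product set estimates for non-commutative groups. Combinatorica 28
(2008), 547--594.

\end{thebibliography}
\end{document}
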